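\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\Ec}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\hq}{\widetilde{\mathsf{h}}}
\newcommand{\bmo}{\mathsf{bmo}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.~~}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}

\begin{document}

\title{A short proof of the noncommutative Davis decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the equality $\H_1=\h_1$ of noncommutative martingale Hardy spaces from one trace identity and the Cauchy--Schwarz inequality. The decomposition is explicit and gives $\|x\|_{\h_1}\le\sqrt6\,\|x\|_{\H_1}$. We also show that this constant cannot be smaller than $\sqrt5$, which corrects the value $2$ in the original statement.
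\end{abstract}

\section*{Introduction}

Noncommutative martingale theory has two natural Hardy spaces at $p=1$. The space $\H_1$ of Pisier and Xu \cite{px} is built on square functions. The space $\h_1$ comes from the work of Junge and Xu \cite{jx} on Burkholder's inequality, and is built on conditioned square functions and a diagonal term. Randrianantoanina \cite{ran} asked whether they coincide.

On a probability space this is a form of the decomposition of Davis \cite{dav}. A martingale $f$ has an integrable square function exactly when it is the sum of two martingales $g$ and $h$ with
$$\Big(\sum_{n}\Ec_{n-1}|dg_n|^2\Big)^{1/2}\in L_1\quad\mbox{and}\quad\sum_n|dh_n|\in L_1 .$$
Classically, one puts into $h$ the jumps that are large compared with the past.

The noncommutative question was answered positively by Perrin \cite{per} and, independently, by Junge and Mei \cite{jm}. Both proofs go through the duals of the two spaces. Explicit decompositions were later given by Junge and Perrin \cite{jp} and by Randrianantoanina, Wu and Xu \cite{rwx}; see also \cite{ran2}. The shortest argument we know of is that of \cite[Theorem 3.1]{rwx}, which is also the closest to ours. Write $S_n$ for the column square function of $x$ at time $n$. For $p=1$, that argument splits $dx_n$ into $dx_nS_n^{-1/2}S_{n-1}^{1/2}$ and a remainder. It uses the trace inequality
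\begin{equation}\label{old}
\tau\big(S_n^{-1}(S_n^2-S_{n-1}^2)\big)\le 2\,\tau(S_n-S_{n-1})
\end{equation}
(see \cite{bcpy}), an $\ell_2$ estimate for the increments of $S_n^{1/2}$, a factorization through contractions, and H\"older's inequality in $L_{1/2}$. Once the two pieces are centered, it gives $\|x\|_{\h_1}\le3\sqrt2\,\|x\|_{\H_1}$.

We keep from \cite{jp,rwx} the idea of multiplying $dx_n$ by a ratio of consecutive square functions. Our contribution is a different ratio:
$$dx_n=u_n(S_n-S_{n-1})+2u_nS_{n-1},\qquad u_n=dx_n(S_n+S_{n-1})^{-1}.$$
With this denominator, \eqref{old} is replaced by an identity. The Cauchy--Schwarz inequality bounds the two pieces by two sums, and these add up to a single telescoping sum. None of the four tools listed above is needed, nor is any duality. The same identity gives the opposite inclusion in one line. The result is
$$\frac1{\sqrt6}\,\|x\|_{\h_1}\le\|x\|_{\H_1}\le\sqrt2\,\|x\|_{\h_1}.$$
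The right-hand inequality is already known, from the work of Jiao, Randrianantoanina, Wu and Zhou \cite{jrwz}.

These constants should be compared with those of \cite[Theorem 2.1]{per}, which reads
\begin{equation}\label{printed}
\frac12\,\|x\|_{\h_1}\le\|x\|_{\H_1}\le\sqrt6\,\|x\|_{\h_1}.
\end{equation}
Our upper constant is better. We do not obtain the lower constant $1/2$, because \emph{with the norms defined in \cite{per} it is false}, even on a finite probability space. It cannot exceed $1/\sqrt5$. The argument of \cite{per} gives \eqref{printed} if the diagonal space carries a certain equivalent quotient norm. For that norm we prove both inequalities of \eqref{printed}, with better constants.

Section 1 fixes the notation. Section 2 contains the whole proof of $\H_1=\h_1$. Section 3 deals with the counterexample and the quotient norm.

\section{Preliminaries}

Our setting is that of \cite{per}. Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Write $|a|^2=a^*a$ and $\|a\|_p=\tau(|a|^p)^{1/p}$. Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras with weak$^*$-dense union, and let $\E_n$ be the trace preserving conditional expectation onto $\M_n$. We set $\M_0=\M_1$ and $\E_0=\E_1$.

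A martingale is a sequence $x=(x_n)_{n\ge1}$ in $L_1(\M)$ with $\E_nx_{n+1}=x_n$. Its differences are $dx_1=x_1$ and $dx_n=x_n-x_{n-1}$ for $n\ge2$. It is finite if $dx_n=0$ for all large $n$. Put
$$\|x\|_{\H_1^c}=\Big\|\Big(\sum_n|dx_n|^2\Big)^{1/2}\Big\|_1,\qquad
\|x\|_{\h_1^c}=\Big\|\Big(\sum_n\E_{n-1}|dx_n|^2\Big)^{1/2}\Big\|_1,\qquad
\|x\|_{\h_1^d}=\sum_n\|dx_n\|_1 .$$
The Banach spaces $\H_1^c$ and $\h_1^d$ consist of the martingales for which the corresponding norm is finite. The finite $L_\infty$-martingales are dense in both: truncate, then approximate each difference in $L_1$. The Banach space $\h_1^c$ is the completion of the finite $L_\infty$-martingales for the second norm. As usual, its elements are regarded as martingales by extending the maps $x\mapsto dx_n$ by continuity; see \eqref{easy} below. The row spaces $\H_1^r$ and $\h_1^r$ are obtained by replacing $x$ with $x^*$. Finally,
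$$\H_1=\H_1^c+\H_1^r\quad\mbox{and}\quad \h_1=\h_1^d+\h_1^c+\h_1^r .$$
In each case the norm is the infimum, over all decompositions, of the sum of the norms of the summands.

We use only the following standard facts.
\begin{itemize}
\item The Cauchy--Schwarz inequality $\|ab\|_1\le\|a\|_2\|b\|_2$ holds.
\item If $0\le a\le b$, then $a^{1/2}\le b^{1/2}$. If moreover $a$ is invertible, then $b^{-1}\le a^{-1}$.
\item $\E_n$ is a contraction on $L_1(\M)$. For $a\in\M$ and $b\in\M_n$, we have $\tau(b\,\E_na)=\tau(ba)$ and $\E_n|a-\E_na|^2=\E_n|a|^2-|\E_na|^2\le\E_n|a|^2$.
\end{itemize}

\section{The Davis decomposition}

\begin{theorem}\label{main}
The spaces $\H_1$ and $\h_1$ coincide, and each of their elements satisfies
$$\frac1{\sqrt6}\,\|x\|_{\h_1}\le\|x\|_{\H_1}\le\sqrt2\,\|x\|_{\h_1}.$$
\end{theorem}

Both inclusions come from the next lemma, for which we claim no novelty. Part (i) is the tracial form of $(s^2-t^2)/(s+t)=s-t$; a similar factorization is used in the proof of the Powers--St\o rmer inequality \cite{ps}. Part (ii) is the weighted Cauchy--Schwarz argument familiar from proofs of Fefferman's inequality \cite{gar,px}.

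\begin{lemma}\label{lem}
Let $a_1,\dots,a_N$ be positive elements of $\M$.
\begin{enumerate}[\rm (i)]
\item Let $\eps>0$ and $\sigma_n=(\eps^2+a_1+\dots+a_n)^{1/2}$, with $\sigma_0=\eps$. Then
$$\sum_{n=1}^N\tau\big((\sigma_n+\sigma_{n-1})^{-1}a_n\big)=\tau(\sigma_N)-\eps .$$
\item Let $w_1,\dots,w_N,w\in\M$ be positive and invertible, with $w_n\le w$ for all $n$. Then
$$\Big\|\Big(\sum_{n=1}^Na_n\Big)^{1/2}\Big\|_1^2\le\tau(w)\sum_{n=1}^N\tau(w_n^{-1}a_n).$$
\end{enumerate}
\end{lemma}

\pf (i) If $v=\sigma_n+\sigma_{n-1}$, then $a_n=\sigma_n^2-\sigma_{n-1}^2=v\sigma_n-\sigma_{n-1}v$. Hence $\tau(v^{-1}a_n)=\tau(\sigma_n)-\tau(\sigma_{n-1})$, and the sum telescopes.

(ii) For $a=\sum_na_n$ we have $\|a^{1/2}\|_1^2\le\|a^{1/2}w^{-1/2}\|_2^2\,\|w^{1/2}\|_2^2=\tau(w^{-1}a)\,\tau(w)$. It remains to use $w^{-1}\le w_n^{-1}$.
\cqd

We first dispose of the inclusion $\h_1\subset\H_1$. Let $x$ be an $L_\infty$-martingale with $dx_n=0$ for $n>N$. Define $\sigma_n$ as in (i), from $a_n=\E_{n-1}|dx_n|^2$. The weight $w_n=\sigma_n+\sigma_{n-1}$ lies in $\M_{n-1}$ and is at most $2\sigma_N$. So (ii) and then (i) give
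$$\|x\|_{\H_1^c}^2\le2\tau(\sigma_N)\sum_n\tau\big(w_n^{-1}|dx_n|^2\big)
=2\tau(\sigma_N)\sum_n\tau\big(w_n^{-1}\E_{n-1}|dx_n|^2\big)\le2\tau(\sigma_N)^2 .$$
Letting $\eps\to0$, we get the first of the two inequalities
\begin{equation}\label{easy}
\|x\|_{\H_1^c}\le\sqrt2\,\|x\|_{\h_1^c},\qquad \|x\|_{\H_1^c}\le\|x\|_{\h_1^d}.
\end{equation}
The second is the triangle inequality in $\H_1^c$. Both extend by density, and taking adjoints gives the row versions. Thus $\h_1\subset\H_1$ and $\|x\|_{\H_1}\le\sqrt2\,\|x\|_{\h_1}$.

\medskip

The opposite inclusion rests on the following splitting.

\begin{proposition}\label{split}
Let $x$ be an $L_\infty$-martingale with $dx_n=0$ for $n>N$, and let $\eps>0$. There are $y_n,z_n\in\M_n$, vanishing for $n>N$, such that $dx_n=y_n+z_n$ and the numbers
$$Y=\sum_n\|y_n\|_1,\qquad Z=\Big\|\Big(\sum_n\E_{n-1}|z_n|^2\Big)^{1/2}\Big\|_1$$
satisfy $2Y^2+Z^2\le2\big(\|x\|_{\H_1^c}+\eps\big)^2$.
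\end{proposition}

\pf Let $S_n=(\eps^2+|dx_1|^2+\dots+|dx_n|^2)^{1/2}\in\M_n$, with $S_0=\eps$. This sequence is increasing, and $T=\tau(S_N)$ is at most $\|x\|_{\H_1^c}+\eps$. Set
$$u_n=dx_n(S_n+S_{n-1})^{-1},\qquad y_n=u_n(S_n-S_{n-1}),\qquad z_n=2u_nS_{n-1}.$$
These operators belong to $\M_n$, and $y_n+z_n=dx_n$. The Cauchy--Schwarz inequality gives
$$Y^2\le\sum_n\big\|(S_n-S_{n-1})^{1/2}\big\|_2^2\ \sum_n\big\|u_n(S_n-S_{n-1})^{1/2}\big\|_2^2
\le T\sum_n\tau\big(|u_n|^2(S_n-S_{n-1})\big).$$
Lemma \ref{lem}(ii), with $w_n=S_{n-1}\in\M_{n-1}$ and $w=S_N$, gives
$$Z^2\le T\sum_n\tau\big(S_{n-1}^{-1}\,\E_{n-1}|z_n|^2\big)=T\sum_n\tau\big(S_{n-1}^{-1}|z_n|^2\big)=4T\sum_n\tau\big(|u_n|^2S_{n-1}\big).$$
Adding and using Lemma \ref{lem}(i), we find
$$2Y^2+Z^2\le2T\sum_n\tau\big(|u_n|^2(S_n+S_{n-1})\big)=2T\sum_n\tau\big((S_n+S_{n-1})^{-1}|dx_n|^2\big)\le2T^2 .$$
\cqd

\noindent{\it Proof of Theorem \ref{main}.~~}
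Only the inclusion $\H_1\subset\h_1$ remains. Take $x$, $y_n$ and $z_n$ as in Proposition \ref{split}. Define finite $L_\infty$-martingales by $dx_1^d=y_1$, $dx_1^c=z_1$ and
$$dx_n^d=y_n-\E_{n-1}y_n,\qquad dx_n^c=z_n-\E_{n-1}z_n\qquad(n\ge2).$$
Since $\E_{n-1}dx_n=0$ for $n\ge2$, we have $x=x^d+x^c$. Moreover $\|x^d\|_{\h_1^d}\le2Y$ and $\|x^c\|_{\h_1^c}\le Z$. Hence
\begin{equation}\label{davis}
\|x^d\|_{\h_1^d}+\|x^c\|_{\h_1^c}\le2Y+Z\le\sqrt3\,(2Y^2+Z^2)^{1/2}\le\sqrt6\,\big(\|x\|_{\H_1^c}+\eps\big).
\end{equation}

Now let $x\in\H_1^c$ be arbitrary and let $\delta>0$. By density, $x=\sum_{j\ge1}x^{(j)}$, where the $x^{(j)}$ are finite $L_\infty$-martingales and $\sum_j\|x^{(j)}\|_{\H_1^c}\le\|x\|_{\H_1^c}+\delta$. Apply \eqref{davis} to $x^{(j)}$ with $\eps=2^{-j}\delta$. The two resulting series converge absolutely, in $\h_1^d$ and in $\h_1^c$ respectively. By \eqref{easy}, their sums add up to $x$. Therefore $x\in\h_1$ and $\|x\|_{\h_1}\le\sqrt6\,(\|x\|_{\H_1^c}+2\delta)$.

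Taking adjoints gives the same bound for $\H_1^r$. Let $\delta\to0$ and take the infimum over all decompositions of an element of $\H_1^c+\H_1^r$. This yields $\|x\|_{\h_1}\le\sqrt6\,\|x\|_{\H_1}$.
\cqd

\begin{rk}
Columns and rows were never mixed. So we have also proved that $\H_1^c=\h_1^d+\h_1^c$ and $\H_1^r=\h_1^d+\h_1^r$, with the same constants.
\end{rk}

\section{The equivalence constants}

The constant $\sqrt2$ in Theorem \ref{main} is optimal. Indeed, $\|x\|_{\H_1}=\|x\|_{\H_1^c}$ when $\M$ is commutative, and Wang \cite{wang} showed that $\sqrt2$ is the best constant in the first inequality of \eqref{easy} for real martingales. The next example shows that $\sqrt6$ is within ten percent of the optimal value, and that the left half of \eqref{printed} fails.

\begin{proposition}\label{ex}
For every $C<\sqrt5$ there is a martingale $x$ on a finite probability space such that $\|x\|_{\h_1}>C\,\|x\|_{\H_1}$.
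\end{proposition}

\pf Fix $N\ge2$ and let $t=N^{-2}$. Take independent random variables $\xi_2,\dots,\xi_{N+1},r$. Each $\xi_n$ equals $1$ with probability $t$ and $0$ otherwise, and $r$ is a symmetric sign. Let $\M_1=\mathbb C$. For $2\le n\le N+1$, let $\M_n$ be generated by $\xi_2,\dots,\xi_n$. For $n\ge N+2$, let $\M_n=\M$ be generated by all the variables. Put $K=\sum_n\xi_n$, so that $\Ec K=Nt$. Define martingales $x$ and $a$ by
$$dx_n=da_n=2(\xi_n-t)\quad(2\le n\le N+1),\qquad dx_{N+2}=rK,\qquad da_{N+2}=r,$$
all other differences being zero.

Since $(\xi_n-t)^2\le\xi_n+t^2$ and $K\le K^2$, we have $\sum_n|dx_n|^2\le5K^2+4Nt^2$. Thus
$$\|x\|_{\H_1}\le\|x\|_{\H_1^c}\le Nt\,\big(\sqrt5+2N^{-1/2}\big).$$

To bound $\|x\|_{\h_1}$ from below, consider the functional $\phi(g)=\sum_n\Ec(da_n\,dg_n)$ on martingales $g$. For $2\le n\le N+1$ we have $\Ec\,dg_n=0$, so we may replace $da_n$ by $2\xi_n-1$ in this sum. Both $2\xi_n-1$ and $r$ have modulus one, and hence
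$$|\phi(g)|\le\|g\|_{\h_1^d}.$$
Next, $\sum_n\E_{n-1}|da_n|^2=4Nt(1-t)+1\le1+4/N$. The conditional Cauchy--Schwarz inequality then gives
$$|\phi(g)|\le\Ec\sum_n\big(\E_{n-1}|da_n|^2\big)^{1/2}\big(\E_{n-1}|dg_n|^2\big)^{1/2}\le(1+4/N)^{1/2}\,\|g\|_{\h_1^c}.$$
The row and column norms agree here, so $\phi$ has norm at most $(1+4/N)^{1/2}$ on $\h_1$. Finally, $\phi(x)=4Nt(1-t)+Nt=Nt(5-4t)$. Altogether,
$$\frac{\|x\|_{\h_1}}{\|x\|_{\H_1}}\ge\frac{5-4N^{-2}}{(1+4/N)^{1/2}\,(\sqrt5+2N^{-1/2})}.$$
The right-hand side tends to $\sqrt5$, and it already exceeds $2$ for $N=100$.
\cqd

The example also locates the problem in \cite{per}. There the dual of $\h_1^d$ is identified with the space $\bmo^d$ of martingales normed by $\sup_n\|da_n\|_\infty$. The computation of the constants treats this isomorphism as an isometry. But the functional $\phi$ above has norm at most $1$ on $\h_1^d$, whereas $\sup_n\|da_n\|_\infty=2(1-t)$. The equality of the spaces is not affected.

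The norm whose dual is exactly that of $\bmo^d$ is
$$\|x\|_{\hq_1^d}=\inf\Big\{\sum_n\|y_n\|_1:\ y_n\in L_1(\M_n),\ dx_1=y_1,\ dx_n=y_n-\E_{n-1}y_n\ \mbox{ for }n\ge2\Big\}.$$
Indeed, this is the quotient norm of the $\ell_1$-sum of the spaces $L_1(\M_n)$ by the subspace of sequences with $y_1=0$ and $y_n\in L_1(\M_{n-1})$. The annihilator of that subspace is the set of bounded martingale difference sequences. Clearly
\begin{equation}\label{quot}
\|x\|_{\hq_1^d}\le\|x\|_{\h_1^d}\le2\,\|x\|_{\hq_1^d}.
\end{equation}
Let $\|\cdot\|_{\hq_1}$ be the sum norm on $\h_1$ obtained by using $\|\cdot\|_{\hq_1^d}$ for the diagonal part. For this norm, \eqref{printed} holds in a stronger form.

\begin{corollary}
Every $x\in\H_1$ satisfies
$$\frac1{\sqrt3}\,\|x\|_{\hq_1}\le\|x\|_{\H_1}\le2\,\|x\|_{\hq_1}.$$
\end{corollary}

\pf The right-hand inequality follows from \eqref{easy}, its row version and \eqref{quot}. For the left-hand one, the martingale $x^d$ in the proof of Theorem \ref{main} satisfies $\|x^d\|_{\hq_1^d}\le Y$. So \eqref{davis} can be replaced by
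$$\|x^d\|_{\hq_1^d}+\|x^c\|_{\h_1^c}\le Y+Z\le\sqrt{3/2}\,(2Y^2+Z^2)^{1/2}\le\sqrt3\,\big(\|x\|_{\H_1^c}+\eps\big).$$
The rest of that proof is unchanged.
\cqd

\begin{rk}
The best constant $C$ in $\|x\|_{\h_1}\le C\|x\|_{\H_1}$ lies between $\sqrt5$ and $\sqrt6$. We have not determined its exact value.
\end{rk}

\end{document}
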